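\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }

\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{L}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ho}{\mathrm{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{The Hilton-Eckmann argument without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Hilton-Eckmann argument to tensor products which need not descend
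to the derived category, and determine how much commutativity survives. In every
abelian monoidal category with right exact product, the classes of degree at most
one are graded-central in the Yoneda algebra of the unit. For an algebra or a
bialgebra $A$ over a commutative ring $k$ with $\Tor_i^k(A,A)=0$ for $0<i<n$,
this holds for the classes of degree at most $n$. These bounds are optimal: free
algebras on generators of arbitrary degrees greater than $n$ occur.
\end{abstract}

\section*{Introduction}

The argument of B.~Eckmann and P.~J.~Hilton~\cite{EH} shows that the
endomorphisms of the unit $e$ of a monoidal category commute.
M.~Su\'arez-\'Alvarez~\cite{SA} gave it a graded form: in a suspended monoidal
category, the ring $\bigoplus_p\hom(e,T^pe)$ is graded-commutative. It follows
that the Yoneda algebra $\Ext^\bullet_\C(e,e)$ of an abelian monoidal category
$\C$ is graded-commutative whenever the product induces a suspended monoidal
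structure on the derived category.

This last proviso is a flatness condition, and later work retains one.
R.~Hermann~\cite{Hermann} works with products which are exact in one variable,
W.~Lowen and M.~Van den Bergh~\cite{LV} assume that projectives are flat on one
side, and Y.~Volkov and S.~Witherspoon~\cite{VW} ask for a projective resolution
of $e$ whose tensor powers are again resolutions. Under these hypotheses they
also construct brackets and higher operations, which we shall not discuss. For
an algebra $A$ over a commutative ring $k$, R.-O.~Buchweitz and
H.~Flenner~\cite{BF} apply the theorem of~\cite{SA} over the derived enveloping
algebra, and this gives the graded-commutativity of $\Ext^\bullet_{A^e}(A,A)$
when $\Tor_i^k(A,A)=0$ for \emph{all} $i>0$. A criterion in terms of diagonal
approximations is given by Buchweitz and C.~Roberts in~\cite[Proposition~4.5]{BR}.

\medskip

Our aim is to find out what is true when flatness is dropped. Call a homogeneous
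element $\alpha$ of a graded ring \emph{central} if
$\alpha\beta=(-1)^{|\alpha||\beta|}\beta\alpha$ for all homogeneous $\beta$. We
prove a version of the theorem of~\cite{SA} for fractions, which contains it as a
special case, and use it to obtain the following.
\begin{itemize}
\item[(A)] If $\C$ is an abelian monoidal category whose product preserves
epimorphisms, or monomorphisms, in one of its variables, then the classes of degree
at most $1$ in $\Ext^\bullet_\C(e,e)$ are central.
\item[(B)] Let $1\le n\le\infty$. If $A$ is a $k$-algebra with $\Tor_i^k(A,A)=0$ for
$0<i<n$, then the classes of degree at most $n$ in $\Ext^\bullet_{A^e}(A,A)$ are
central. If $A$ is moreover a bialgebra, the same holds in $\Ext^\bullet_A(k,k)$.
\end{itemize}
One would like to have full graded-commutativity for all right exact products.
This is false, and the ranges above are exactly the right ones.
\begin{itemize}
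\item[(C)] For every finite $n\ge1$ and all $p_1,\dots,p_c>n$, each of the two
Yoneda algebras in (B) can contain a free algebra on generators of degrees
$p_1,\dots,p_c$. This happens for commutative algebras, and for commutative and
cocommutative Hopf algebras.
\end{itemize}
The case $n=1$ shows that (A) is optimal even for closed symmetric monoidal
categories. The failure is not confined to large rings:
$\Ext^\bullet_{A^e}(A,A)$ is not graded-commutative for
$k=\FF[t,ty_1,ty_2]\subset A=\FF[t,y_1,y_2]$, a chart of the blow-up of a point in
affine $3$-space over a field $\FF$.

\medskip

Section 1 contains the general theorem and the proof of (A). We prove (B) in
Section 2 and (C) in Section 3.

\section{Definitions and the theorems}

\para Categories and functors are additive, and products are additive in each
variable. Complexes are graded homologically, and $(Tx)_i=x_{i-1}$. For a dg
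algebra $R$ we write $\D(R)$ for its derived category; the standard facts we use
about it can be found in~\cite{Keller}.

\para A \emph{suspended monoidal category}~\cite{SA} is a monoidal category
$(\K,\ot,e)$, with unit constraints $l$ and $r$, together with an automorphism $T$
and natural isomorphisms $\lambda:x\ot Ty\to T(x\ot y)$ and
$\rho:Tx\ot y\to T(x\ot y)$ which are compatible with $l$ and $r$ and
anticommute. Iteration gives natural isomorphisms
$\lambda_p:x\ot T^py\to T^p(x\ot y)$ and $\rho_p:T^px\ot y\to T^p(x\ot y)$ for
$p\in\ZZ$, and all we need is that $l_e=r_e$ and
\begin{equation}\label{eq:ax}
l=T^pl\circ\lambda_p,\qquad r=T^pr\circ\rho_p,\qquad
T^p\lambda_q\circ\rho_p=(-1)^{pq}\,T^q\rho_p\circ\lambda_q .
\end{equation}

\para Let $\K$ be such a category, let $\D$ be a category with an automorphism
$T$, and let $F:\K\to\D$ be a functor with $FT=TF$. We do not assume that $\D$ is
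monoidal. The group $\bigoplus_p\hom_\D(Fe,T^pFe)$ is a graded ring, with
$\alpha\cdot\beta=T^q\alpha\circ\beta$ for $\beta$ of degree $q$. A
\emph{fraction} of degree $p$ is a pair of morphisms $s:x\to e$ and $f:x\to T^pe$
of $\K$ such that $Fs$ is invertible. Its \emph{value} is $Ff\circ(Fs)^{-1}$.

\begin{Theorem}\label{thm:main}
Let $(s:x\to e,\,f)$ and $(t:y\to e,\,g)$ be fractions of degrees $p$ and $q$,
with values $\alpha$ and $\beta$, and put $m=l\circ(s\ot t):x\ot y\to e$. Then
\[
\bigl(\alpha\cdot\beta-(-1)^{pq}\beta\cdot\alpha\bigr)\circ Fm=0 .
\]
In particular, $\alpha\cdot\beta=(-1)^{pq}\beta\cdot\alpha$ if $Fm$ is an
epimorphism.
\end{Theorem}

\begin{proof}
Consider the morphisms
\[
g'=T^qr\circ\lambda_q\circ(1\ot g):x\ot y\to T^qx,\qquad
f'=T^pl\circ\rho_p\circ(f\ot1):x\ot y\to T^py .
\]
By naturality, the equality $l_e=r_e$ and~\eqref{eq:ax}, we have
\begin{gather*}
T^qs\circ g'=T^ql_e\circ\lambda_q\circ(s\ot g)=l\circ(s\ot g)=g\circ l\circ(s\ot1),\\
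T^pt\circ f'=T^pr_e\circ\rho_p\circ(f\ot t)=r\circ(f\ot t)=f\circ r\circ(1\ot t).
\end{gather*}
Since $m=t\circ l\circ(s\ot1)=s\circ r\circ(1\ot t)$, it follows that
\[
F(T^qf\circ g')=(\alpha\cdot\beta)\circ Fm,\qquad
F(T^pg\circ f')=(\beta\cdot\alpha)\circ Fm .
\]
On the other hand,
\begin{gather*}
T^qf\circ g'=T^qr\circ\lambda_q\circ(f\ot g)
  =T^{p+q}r_e\circ T^q\rho_p\circ\lambda_q\circ(f\ot g),\\
T^pg\circ f'=T^pl\circ\rho_p\circ(f\ot g)
  =T^{p+q}l_e\circ T^p\lambda_q\circ\rho_p\circ(f\ot g),
\end{gather*}
and by~\eqref{eq:ax} these two morphisms differ by the sign $(-1)^{pq}$.
\end{proof}

When $F$, $s$ and $t$ are identities, this is the theorem of~\cite{SA}, whose
computation we have followed. A counital diagonal approximation, as
in~\cite{BR}, is one way of producing a section of $Fm$.

\para\label{p:crit} Now let $\C$ be an abelian monoidal category. The category
$\K$ of complexes over $\C$ which vanish in sufficiently negative degrees is
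suspended monoidal, with the usual signs. Let $F$ be its localization at the
quasi-isomorphisms. The resulting graded ring is the Yoneda algebra
$\Ext^\bullet_\C(e,e)$, and a class of degree $p$ is the value of a fraction
$(s:x\to e,\,f)$ with $x$ concentrated in degrees $0,\dots,p$.

In the notation of Theorem~\ref{thm:main} we have $m=t\circ l\circ(s\ot1)$.
Hence $\alpha\cdot\beta=(-1)^{pq}\beta\cdot\alpha$ as soon as
\begin{equation}\label{eq:crit}
s\ot1:x\ot y\to e\ot y\quad\text{is a split epimorphism in the derived category.}
\end{equation}
Filtering $y$ by degrees, we see that~\eqref{eq:crit} holds if
$s\ot1:x\ot z\to e\ot z$ is a quasi-isomorphism for each component $z$ of $y$.
In degree one this turns out to be automatic.

\begin{Lemma}\label{lem:pure}
Suppose that $?\ot z$ preserves epimorphisms for every object $z$ of $\C$. If
$0\to a\xrightarrow{\iota}b\xrightarrow{\pi}e\to0$ is exact, then so is
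$0\to a\ot z\to b\ot z\to e\ot z\to0$ for every $z$.
\end{Lemma}

\begin{proof}
By coherence we may omit the constraints from the notation. The morphism
$\pi\ot1_b-1_b\ot\pi:b\ot b\to b$ is killed by $\pi$, so it equals $\iota h$ for
some $h:b\ot b\to a$. Now $\iota h(1_b\ot\iota)=\pi\ot\iota=\iota(\pi\ot1_a)$, and
therefore $h(1_b\ot\iota)=\pi\ot1_a$.

Let $\kappa:w\to a\ot z$ be the kernel of $\iota\ot1_z$. Then
\[
\kappa(\pi\ot1_w)=(\pi\ot1_a\ot1_z)(1_b\ot\kappa)
=(h\ot1_z)\bigl(1_b\ot(\iota\ot1_z)\kappa\bigr)=0 .
\]
As $\pi\ot1_w$ is an epimorphism, $\kappa=0$. Next let $\kappa:w\to b\ot z$ be the
kernel of $\pi\ot1_z$. Then
\[
(\iota\ot1_z)(h\ot1_z)(1_b\ot\kappa)=\pi\ot\kappa-1_b\ot(\pi\ot1_z)\kappa
=\kappa(\pi\ot1_w),
\]
so $\kappa$ lands in the image of $\iota\ot1_z$. Finally, $\pi\ot1_z$ is an
epimorphism by hypothesis.
\end{proof}

Statements of this kind, for flat or rigid quotients, are known under further
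hypotheses such as the existence of enough flat objects;
see~\cite[\S5.2]{Schaeppi} and~\cite[Appendix~C]{CS}. The morphism
$\pi\ot1-1\ot\pi$ is familiar from descent theory and from the construction of
abelian envelopes~\cite{Coulembier}.

\begin{Theorem}\label{thm:one}
Let $\C$ be an abelian monoidal category whose product preserves epimorphisms, or
monomorphisms, in one of its variables. Then every class of degree at most $1$ in
$\Ext^\bullet_\C(e,e)$ is central.
\end{Theorem}

\begin{proof}
Reversing the product or passing to the opposite category if necessary, we may
assume that the hypothesis of Lemma~\ref{lem:pure} holds. A class of degree $0$ is
the value of a fraction with $s=1_e$. A class of degree $1$ comes from an
extension $0\to e\to b\to e\to0$, and is the value of a fraction with
$x=(e\to b)$. In both cases $s\ot1:x\ot z\to e\ot z$ is a quasi-isomorphism for all
objects $z$, by the lemma in the second case. Thus~\eqref{eq:crit} holds for
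every~$y$.
\end{proof}

\para In~\cite{SA}, associativity serves only to show that $l_e=r_e$.
Theorem~\ref{thm:one} depends on it in an essential way. Let $\Lambda=\FF\oplus I$
be an augmented algebra over a field, and for $\Lambda$-modules $x$ and $y$ put
\[
x\odot y=(x\ot_\FF y)/(Ix\ot_\FF Iy),
\]
with $a\in I$ acting as $a\ot1+1\ot a$. This is a symmetric product, right exact
in each variable, with unit $\FF$. Yet if $I^2=0$ and $\dim I=2$, the algebra
$\Ext^\bullet_\Lambda(\FF,\FF)$ is free on two generators of degree $1$.

\medskip

A limited amount of flatness gives a correspondingly larger range.

\begin{Proposition}\label{prop:range}
Let $\C$ be an abelian monoidal category with enough projectives, let $P\to e$ be
a projective resolution, and let $1\le n\le\infty$. Suppose that for each
projective $z$ the functor $?\ot z$ is right exact and $\Ho_i(P\ot z)=0$ for
$0<i\le n$. Then every class of degree at most $n$ in $\Ext^\bullet_\C(e,e)$ is
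central.
\end{Proposition}

\begin{proof}
A class of degree $p\le n$ is the value of a fraction defined on the truncation
\[
x=\bigl(\coker(P_{p+1}\to P_p)\to P_{p-1}\to\dots\to P_0\bigr).
\]
If $z$ is projective, right exactness identifies $x\ot z$ with the corresponding
truncation of $P\ot z$, so $x\ot z\to e\ot z$ is a quasi-isomorphism. Every class is
the value of a fraction defined on $y=P$, and~\ref{p:crit} applies.
\end{proof}

\section{Applications}

\para In this section $k$ is a commutative ring and $1\le n\le\infty$. The
hypotheses on $\Tor$ below are empty for $n=1$. The modules over a $k$-bialgebra
$H$ form a monoidal category with product $\ot_k$ and unit $k$. The modules over
$A^e=A\ot_kA^\op$, for a $k$-algebra $A$, form one with product $\ot_A$ and
unit~$A$.

\begin{Theorem}\label{thm:bialg}
If $H$ is a $k$-bialgebra with $\Tor_i^k(H,H)=0$ for $0<i<n$, then every class of
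degree at most $n$ in $\Ext^\bullet_H(k,k)$ is central.
\end{Theorem}

\begin{proof}
Let $P\to k$ be a projective resolution over $H$, with syzygies $\Omega_0=k$,
$\Omega_1$, $\dots$, and let $z$ be a projective $H$-module. Then
$\Tor_j^k(P_i,z)=0$ for $0<j<n$ and all $i$. Let $0<i\le n$. The group
$\Ho_i(P\ot_kz)$ is the kernel of $\Omega_i\ot_kz\to P_{i-1}\ot_kz$, and so it is
a quotient of $\Tor_1^k(\Omega_{i-1},z)$. The connecting maps
\[
0=\Tor_i^k(\Omega_0,z)\to\Tor^k_{i-1}(\Omega_1,z)\to\dots\to\Tor^k_1(\Omega_{i-1},z)
\]
are surjective. Hence $\Ho_i(P\ot_kz)=0$, and Proposition~\ref{prop:range}
applies.
\end{proof}

\para For bimodules the same argument would require the vanishing of the groups
$\Tor^k_i(A\ot_kA,A\ot_kA)$. To make do with $\Tor^k_i(A,A)$ we use the fact
that~\eqref{eq:crit} asks only for a splitting, not for a quasi-isomorphism.

\begin{Theorem}\label{thm:alg}
If $A$ is a $k$-algebra with $\Tor_i^k(A,A)=0$ for $0<i<n$, then every class of
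degree at most $n$ in $\Ext^\bullet_{A^e}(A,A)$ is central.
\end{Theorem}

\begin{proof}
We may assume that $n$ is finite. Put $S=A^e$. Let $s:x\to A$ be a
quasi-isomorphism of complexes of $S$-modules, with $x$ concentrated in degrees
$0,\dots,n$, and let $y\to A$ be a projective resolution over $S$.
By~\ref{p:crit}, it is enough to show that $x\ot_Ay\to y$ is a split epimorphism
in $\D(S)$.

The complex $X=x\ot_kA^\op$ is a complex of $S$-bimodules, concentrated in degrees
$0,\dots,n$, and $s$ induces a map $\varepsilon:X\to S$. The map
$\varepsilon\ot_Sy$ is precisely $x\ot_Ay\to y$. We shall split $\varepsilon$ in
the derived category of bimodules over a flat model of $S$.

Choose a quasi-isomorphism of dg algebras $\tilde A\to A$, with $\tilde A$
non-negatively graded and degreewise free over $k$. Put
$R=\tilde A\ot_k\tilde A^\op$, so that $\Ho_i(R)=\Tor_i^k(A,A)$. By adjoining free
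variables, factor the map $R\to S$ as $R\to\tilde S\to S$, where $\tilde S$ is also
non-negatively graded and degreewise free over $k$, and $\tilde S\to S$ is a
quasi-isomorphism. By hypothesis, the cone $C$ of $R\to\tilde S$ has homology only
in degrees $>n$. Form the triangle
\[
W\longrightarrow\tilde S\Lot_R\tilde S\xrightarrow{\ \mu\ }\tilde S\longrightarrow TW
\]
in $\D(\tilde S^e)$, with $\mu$ the multiplication. As a map of complexes, $\mu$
has the section $R\Lot_R\tilde S\to\tilde S\Lot_R\tilde S$. Thus $W$ has the
homology of $C\Lot_R\tilde S$, which lies in degrees $>n$. Since $\tilde S^e$ is
non-negatively graded, it follows that
\begin{equation}\label{eq:van}
\hom_{\D(\tilde S^e)}(W,X)=0 .
\end{equation}

The quasi-isomorphisms $\tilde A\to A\leftarrow x$ give an isomorphism
$\tilde A\cong x$ in $\D(\tilde A^e)$. The functor $?\ot_k\tilde A^\op$ preserves
quasi-isomorphisms, so we obtain a morphism
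\[
R\cong x\ot_k\tilde A^\op\longrightarrow x\ot_kA^\op=X
\]
in $\D(R^e)$ whose composition with $\varepsilon$ is the canonical map $R\to S$.
Extension of scalars along $R^e\to\tilde S^e$ takes $R$ to
$\tilde S\Lot_R\tilde S$. By adjunction, and identifying $S$ with $\tilde S$ in
$\D(\tilde S^e)$, we get $\sigma:\tilde S\Lot_R\tilde S\to X$ with
$\varepsilon\sigma=\mu$. By~\eqref{eq:van}, $\sigma=\tau\mu$ for some
$\tau:\tilde S\to X$, and then $\varepsilon\tau\mu=\mu$. The map $\Ho_0(\mu)$ is
surjective and $\tilde S$ has homology only in degree $0$, so $\varepsilon\tau$ is
an isomorphism. Thus $\varepsilon$ is a split epimorphism in $\D(\tilde S^e)$.

Finally, apply the functor
$?\Lot_{\tilde S}y:\D(\tilde S^e)\to\D(\tilde S)\simeq\D(S)$. Since
$\tilde S\to S$ is a quasi-isomorphism and $y$ is a non-negatively graded complex of
projective $S$-modules, this functor takes $\varepsilon$ to $\varepsilon\ot_Sy$,
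which is therefore split.
\end{proof}

For $n=\infty$ we recover the result of~\cite{BF} quoted in the introduction.

\section{Optimality}

\begin{Theorem}\label{thm:sharp}
Let $\FF$ be a field, let $n\ge1$, and let $p_1,\dots,p_c$ be integers greater than
$n$. There are commutative $\FF$-algebras $k\subset A$ with the following
properties.
\begin{itemize}
\item[\rm(i)] The ring $H=A\ot_kA$ is a commutative and cocommutative Hopf algebra
over $A$, whose counit is the multiplication map.
\item[\rm(ii)] $\Tor_i^k(A,A)=0$ and $\Tor_i^A(H,H)=0$ for $0<i<n$.
\item[\rm(iii)] The algebra $\Ext^\bullet_{A^e}(A,A)=\Ext^\bullet_H(A,A)$ contains
a free $\FF$-algebra on generators of degrees $p_1,\dots,p_c$.
\end{itemize}
\end{Theorem}

Taking $c=2$, we see that in each of Theorems~\ref{thm:one}, \ref{thm:bialg}
and~\ref{thm:alg} graded-commutativity fails for \emph{every} pair of degrees not
covered by the statement. The proof needs two preparations.

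\para\label{p:bar} Let $B$ be a commutative ring, and let $S=\bigoplus_{w\ge0}S_w$
be a $B$-algebra graded by a \emph{weight} $w$, with $S_0=B$. Choose a
weight-graded dg algebra resolution $\tilde S\to S$ in which the part
$\tilde S_w$ of weight $w$ is a $B$-free resolution of $S_w$, and
$\tilde S_0=B$. The Yoneda algebra
$\Ext^\bullet_S(B,B)=\Ext^\bullet_{\tilde S}(B,B)$ is the cohomology of the $B$-dual
of the bar construction $\bigoplus_j(T\tilde S_{>0})^{\ot j}$, and its product is
dual to deconcatenation. It is the direct product of its weight components.

The part of weight $j$ of the bar construction has $(T\tilde S_1)^{\ot j}$ as a
quotient complex. This gives maps
\[
\theta_j:\Ext_B^d(S_1\Lot_B\cdots\Lot_BS_1,B)\longrightarrow\Ext_S^{d+j}(B,B),
\]
with $j$ factors on the left, which land in weight $j$ and satisfy
\[
\theta_1(f_1)\cdots\theta_1(f_j)=\pm\,\theta_j(f_1\ot\cdots\ot f_j).
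\]
We need two cases in which they are injective.
\begin{itemize}
\item[(a)] If $S_w=0$ for $w\ge2$, we can take $\tilde S_w=0$ for $w\ge2$. Then
$\theta_j$ is an isomorphism onto the component of weight $j$.
\item[(b)] In weight $2$, the kernel of the projection onto
$(T\tilde S_1)^{\ot2}$ is $T\tilde S_2$. Hence $\theta_2$ is injective on
$\Ext_B^2(S_1\Lot_BS_1,B)$ if $\Ext^2_B(S_2,B)=0$.
\end{itemize}

\para Let $A=\FF[t_1,t_2,\dots,y_1,y_2,\dots]$ be the polynomial ring in two
infinite sequences of variables. For $d\ge1$ consider the \v Cech complex
\[
\Gamma_d=\bigl(A\to A[t_1^{-1}]\bigr)\ot_A\cdots\ot_A\bigl(A\to A[t_d^{-1}]\bigr),
\]
in degrees $0,\dots,-d$, and its projection $\gamma_d:\Gamma_d\to A$ onto degree
$0$. Its only homology is a module $N_d$ in degree $-d$, each element of which is
killed by a power of each of $t_1,\dots,t_d$. We identify $N_d$ with
$T^d\Gamma_d$ in $\D(A)$. With the data of the theorem, put
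\[
d_i=p_i-1\ge n,\qquad N=N_{d_1}\oplus\cdots\oplus N_{d_c}.
\]

\begin{Lemma}\label{lem:tor}
If $\Lambda$ is a subring of $A$ containing all the $t_i$, then
$\Tor^\Lambda_i(N,N)=0$ for $0\le i<n$.
\end{Lemma}

\begin{proof}
Let $d\ge n$. We have $\Gamma_d=\Gamma'\ot_\Lambda A$, where $\Gamma'$ is the \v Cech
complex of $\Lambda$ on $t_1,\dots,t_d$, a bounded complex of flat
$\Lambda$-modules. Therefore
\[
N\Lot_\Lambda N_d\cong T^d(N\ot_\Lambda\Gamma')\Lot_\Lambda A .
\]
Inverting any of $t_1,\dots,t_n$ kills $N$, so $N\ot_\Lambda\Gamma'$ is
concentrated in degrees $\ge n-d$. The right-hand side thus has homology only in
degrees $\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We take for $k$ the kernel of a derivation, a device which goes back to D.~Ferrand
and M.~Raynaud~\cite{FR}; see also~\cite{Olberding}. The module $N$ has countable
dimension over $\FF$. Let $\partial:A\to N$ be an $\FF$-linear derivation such
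that $\partial t_i=0$ for all $i$ and the $\partial y_j$ span $N$, and put
$k=\ker\partial$. This is a subalgebra containing the $t_i$, and
\begin{equation}\label{eq:der}
0\to k\to A\xrightarrow{\ \partial\ }N\to0
\end{equation}
is an exact sequence of $k$-modules.

Apply $?\Lot_kN$ to~\eqref{eq:der} and use Lemma~\ref{lem:tor} with $\Lambda=k$. We
find that $\Tor_i^k(A,N)=0$ for $0<i<n$, and that $N\to A\ot_kN$ is surjective. The
action map $A\ot_kN\to N$ is a retraction of the latter, so it is an isomorphism.

Now apply $A\Lot_k?$ to~\eqref{eq:der}. We find that $\Tor_i^k(A,A)=0$ for
$0<i<n$, and obtain an exact sequence $A\to A\ot_kA\to N\to0$ whose first map is
split by the multiplication. Hence
\[
H=A\ot_kA\longrightarrow A\ltimes N,\qquad a\ot b\longmapsto(ab,\,a\,\partial b),
\]
is bijective. Here $A\ltimes N$ is the trivial square-zero extension, and the map
is a morphism of augmented $A$-algebras because $\partial$ is a derivation.

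By Lemma~\ref{lem:tor} with $\Lambda=A$, we have $N\ot_AN=0$. So $H$ is the
symmetric algebra of $N$ over $A$, and it is a Hopf algebra with $N$ primitive.
The same lemma gives $\Tor_i^A(H,H)=\Tor_i^A(N,N)=0$ for $0<i<n$. This proves (i)
and (ii).

Give $N$ weight $1$. Let $f_i\in\Ext_A^{d_i}(N,A)$ be $T^{d_i}\gamma_{d_i}$ on the
$i$th summand and zero on the others, and put $u_i=\theta_1(f_i)$, a class of degree
$p_i$. By~\ref{p:bar}(a), the monomial $u_{i_1}\cdots u_{i_j}$ corresponds, up to
sign and suspension, to the morphism
\[
\gamma_{d_{i_1}}\ot\cdots\ot\gamma_{d_{i_j}}:
\Gamma_{d_{i_1}}\ot_A\cdots\ot_A\Gamma_{d_{i_j}}\longrightarrow A
\]
on the summand of $N\Lot_A\cdots\Lot_AN$ indexed by $(i_1,\dots,i_j)$, and to zero
on the other summands. This morphism is not zero in $\D(A)$: it becomes an
isomorphism after applying $?\Lot_A\FF$, where all the variables act on $\FF$ as
zero. Distinct monomials are therefore non-zero elements of distinct direct
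summands, and so they are linearly independent over $\FF$.
\end{proof}

\para For $n=1$ there are examples of finite type. Let $B$ be a domain, let
$t\in B$ be neither zero nor a unit, and put
\[
S=B[\delta_1,\delta_2]/(t\delta_1,t\delta_2),
\]
with $\delta_i$ of weight $1$. Then $S_1=(B/t)^2$ and $S_2=(B/t)^3$, so
$\Ext^2_B(S_2,B)=0$. Using the resolution $B\xrightarrow{t}B$ of $B/t$, we see that
$\Ext^1_B(S_1,B)$ is free over $B/t$ on two classes $f_1$ and $f_2$, and that
$\Ext^2_B(S_1\Lot_BS_1,B)$ is free over $B/t$ on the four classes $f_i\ot f_j$.
By~\ref{p:bar}(b), the classes $u_i=\theta_1(f_i)\in\Ext^2_S(B,B)$ satisfy
\[
u_1u_2\ne u_2u_1 .
\]

With $B=\ZZ$ and $t=2$ we get a finitely generated commutative and cocommutative
Hopf algebra over $\ZZ$, namely the symmetric algebra of $(\ZZ/2)^2$, whose
cohomology ring is not graded-commutative.

With $B=A=\FF[t,y_1,y_2]$ and $k=\FF[t,ty_1,ty_2]$ we have $A\ot_kA\cong S$, where
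$\delta_i=1\ot y_i-y_i\ot1$. This is the example of the introduction. It shows that
the commutativity of $\Ext^\bullet_{A^e}(A,A)$ in~\cite[\S2.5]{SA}, which is
correct over a field, does not extend to arbitrary base rings, even when $k$ and
$A$ are both polynomial rings in three variables.

\para In characteristic zero, there are no universal identities among classes of
positive degree beyond those we have proved. Take $\FF=\QQ$ in
Theorem~\ref{thm:sharp}, and fix finitely many integers $m_j$ with $1\le m_j\le n$.
By the theorem of D.~M.~Kan and W.~P.~Thurston~\cite{KT}, every connected space
receives a homology equivalence from the classifying space of a group. Applying
this to $\prod_jK(\ZZ,m_j)$, we get a group $G$ such that $\Ho^\bullet(G,\QQ)$ is
free graded-commutative on generators of degrees $m_j$.

The Hopf $A$-algebra $H'=H\ot_\QQ\QQ G$ and the $k$-algebra $A'=A\ot_\QQ\QQ G$ still
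satisfy the hypotheses on $\Tor$. Since $\Ho_\bullet(G,\QQ)$ is of finite type, the
K\"unneth formula gives
\[
\Ext^\bullet_{H'}(A,A)=\Ext^\bullet_H(A,A)\ot_\QQ\Ho^\bullet(G,\QQ).
\]
Induction along $H'\to(A')^e=H\ot_\QQ(\QQ G)^e$, with $g\mapsto g\ot g^{-1}$, is
exact and takes $A$ to $A'$. It embeds this algebra in
$\Ext^\bullet_{(A')^e}(A',A')$, as one sees from the adjunction and the
augmentation $\QQ G\to\QQ$. Both Yoneda algebras thus contain the algebra on
generators of degrees $m_j$ and $p_i$ whose only relations say that the former are
central.

\para We leave one question open. The bialgebra counterexample exists over $\ZZ$,
but our counterexamples for bimodules use other base rings. We do not know whether
$\Ext^\bullet_{A^e}(A,A)$ is graded-commutative for every algebra $A$ over $k=\ZZ$.

\end{document}
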